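# An elementary proof of the Lusztig–Williamson formula for tilting characters

Claude

*Autonomous unpublished manuscript*

**1.** Fix an irreducible root system $R$ with Weyl group $W$, weight lattice $X$ and dominant weights $X^+$. Let $G$ be the corresponding simply connected group over an algebraically closed field $\mathbf k$ of characteristic $p$. Put $X^{++}=X^++\rho$, where $\rho$ is the half sum of the positive roots. Each $\zeta\in X^{++}$ gives three characters with highest weight $\zeta-\rho$:

- the Weyl character $S^0_\zeta$;
- the character $S^1_\zeta$ of the indecomposable tilting module of the quantum group at a primitive $p$-th root of $1$;
- the character $S_\zeta$ of the indecomposable tilting $G$-module.

Define $x_{\mu,\zeta},y_{\mu,\zeta}\in\mathbb N$ by
$$S^1_\zeta=\sum_{\mu\in X^{++}}x_{\mu,\zeta}S^0_\mu,\qquad S_\zeta=\sum_{\mu\in X^{++}}y_{\mu,\zeta}S^0_\mu .$$

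Adapting [Lu], Lusztig and Williamson [LW] expressed the $y$'s through the $x$'s, for $p\gg0$ and all $\zeta$ whose leading $p$-adic digit lies in $X^{++}$. They construct intermediate characters $S^h_\zeta$, factor these and $S_\zeta$ by two inductions, and compare the factors. The difficulty lies in this comparison, which needs two cases of the following statement. Here $\check\alpha_0$ is the highest coroot.

(a) *Fix $c>0$. For $p\gg0$ we have $S_\zeta=S^1_\zeta$ whenever $\zeta\in X^{++}$ and $\check\alpha_0(\zeta)\le cp$.*

One case is quoted in [LW] from Andersen and rests on the main theorem of [AJS]. The other is taken as a hypothesis. Today (a) follows by combining the character formula of [AMRW] or [RW] with Soergel's quantum formula [S2].

We simplify both parts. In no. 3 one identity replaces the intermediate characters and the factorizations; a reader who grants the inputs of [LW] can stop there. In nos. 4–11 we prove (a) directly, by linear algebra on Verma modules. This uses neither [AJS] nor any tilting character formula. It needs no sheaves, affine Lie algebras, Kazhdan–Lusztig theory or structure theory of Soergel bimodules.

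The plan of comparing both sides with a model independent of $p$ is that of [AJS]. Our model is a Bott–Samelson bimodule with its generic decomposition, as in [F], [Ab]. We reach it by Whittaker coinvariants, a form of Soergel's functor [S1], [Ba]. The closest earlier work is Losev's [Lo], where this functor is shown to be fully faithful on deformed quantum modules with a Verma flag, the deformation of $q$ supplying the imaginary root. See also [V], and [BR] in characteristic $p$. The main point here is that over the Witt vectors the number $p$ itself can serve as the imaginary root, so that one short calculation covers both sides.

**2. Notation.** We write $\alpha_i,\check\alpha_i,\omega_i$ for the simple roots, simple coroots and fundamental weights, with indices totally ordered. The invariant form has $(\alpha,\alpha)=2$ for short roots. Weyl's formula defines $S^0_\xi$ for every $\xi\in X$, with $S^0_{u\xi}=\operatorname{sgn}(u)S^0_\xi$ for $u\in W$. The ring endomorphism $e^\xi\mapsto e^{p\xi}$ of $\mathbb Z[X]$ is written $f\mapsto f^{(1)}$.

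Let $X^+_{red}=\{\nu\in X;\ 0\le\check\alpha_i(\nu)<p\ \forall i\}$. Let $X^+_k$ consist of the weights $\zeta=\zeta^0+p\zeta^1+\dots+p^k\zeta^k$ with all $\zeta^j\in X^+_{red}$ and $\zeta^k\in X^{++}$.

The group $W_a=\mathbb ZR\rtimes W$ acts on $X$ by $(\beta,u)\xi=u\xi+p\beta$. Let $C$ be the open alcove containing $\rho$. Its walls are $\check\alpha+mp=0$, where $(\check\alpha,m)$ is $(\check\alpha_i,0)$ or $(-\check\alpha_0,1)$. We index them by the corresponding reflections $s$. The stabilizer of $\lambda$ in $W_a$ is $W_\lambda$.

Throughout, $p$ exceeds a bound depending only on $R$ (and on $c$ in no. 11).

**3.** For $\nu\in X^+_{red}$ and $\eta\in X^{++}$, the tensor product theorems of Donkin [Do] and Andersen [A1] state that
$$S_{\nu+p\eta}=S_{\nu+p\rho}\,S_\eta^{(1)},\qquad S^1_{\nu+p\eta}=S^1_{\nu+p\rho}\,(S^0_\eta)^{(1)}.$$
Grant 1(a) for $c=2\check\alpha_0(\rho)$. Then $S_{\nu+p\rho}=S^1_{\nu+p\rho}$, so expanding $S_\eta$ in Weyl characters gives
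$$S_{\nu+p\eta}=\sum_{\mu\in X^{++}} y_{\mu,\eta}\,S^1_{\nu+p\mu}.\tag{a}$$
Equivalently, $y_{\mu_0,\nu+p\eta}=\sum_{\mu_1}x_{\mu_0,\nu+p\mu_1}y_{\mu_1,\eta}$. For $\zeta\in X^+_k$, use this $k$ times, removing one digit each time. The remaining factor $y_{\mu_k,\zeta^k}$ equals $x_{\mu_k,\zeta^k}$ by 1(a). Thus
$$y_{\mu_0,\zeta}=\sum_{\mu_1,\dots,\mu_k\in X^{++}}x_{\mu_0,\zeta^0+p\mu_1}\,x_{\mu_1,\zeta^1+p\mu_2}\cdots x_{\mu_{k-1},\zeta^{k-1}+p\mu_k}\,x_{\mu_k,\zeta^k}.\tag{b}$$
This is the formula of [LW, Corollary 8].

**4.** To prove 1(a), we treat two cases together.

(m) $O$ is the ring of Witt vectors of $\mathbf k$, and $\delta=p$. The algebra $U$ is the enveloping algebra of the Chevalley Lie algebra $\mathfrak g$ over $O$, with generators $E_i,F_i,H_i$.

(q) $O=\mathbb C[[\delta]]$, and $q^r=\exp(r(2\pi\sqrt{-1}+\delta)/p)$ for $r\in\mathbb Q$. The algebra $U$ is the $O$-form of the quantum group generated by $E_i,F_i,K_\eta$ $(\eta\in X)$, without divided powers. The coproduct sends $E_i$ to $E_i\otimes1+K_{\alpha_i}\otimes E_i$ and $F_i$ to $F_i\otimes K_{-\alpha_i}+1\otimes F_i$.

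Besides the basic theory of category $\mathcal O$ in characteristic $0$ and for generic $q$ (see [AM]), we use the following standard facts.

(a) Each indecomposable tilting module lifts to an $O$-free module over the divided power form. A tensor product of such lifts is a direct sum of such lifts. See [J, II.E], [AP].

(b) $S_\zeta-S^1_\zeta$ has nonnegative coefficients. This is the easy inequality, obtained by lifting a tilting $G$-module to the quantum group. See [A2].

(c) The Harish-Chandra map identifies a central subalgebra $Z\subset U$ with $O[H_i]^W$ in case (m), and with $O[K_{2\eta};\eta\in X]^W$ in case (q). For the latter see [DKP, §6].

(d) Let $\lambda,\mu\in X\cap\bar C$, and let $\eta$ be a weight of a Weyl character with highest weight in $W(\mu-\lambda)$. If $\lambda+\eta\in W_a\mu$, then $\lambda+\eta\in W_\lambda\mu$ and $\eta\in W(\mu-\lambda)$. See [J, II.7.7].

**5.** Let $A=O[[t_i]]$, with one variable for each simple root. Let $Q$ be its fraction field and $\kappa$ its residue field. Put $t=\sum t_i\omega_i$. The group $W_a$ acts on $A$ by $(\beta,u)t=ut+\delta\beta$ and $(wg)(t)=g(w^{-1}t)$. For the wall $s$ with equation $\check\alpha+mp=0$, put $a_s=\check\alpha(t)+m\delta$. Then $s(a_s)=-a_s$.

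We consider $X$-graded $U\otimes_OA$-modules on which, in degree $\xi$, the element $H_i$ acts by $\check\alpha_i(\xi)-t_i$, respectively $K_\eta$ acts by $q^{(\eta,\xi)}\exp(-(\eta,t))$. Let $M(\xi)$ be the Verma module with generator $v_\xi$ of degree $\xi-\rho$. By 4(c), $Z$ acts on it through the scalars just attached to $\xi$. Let $\mathcal M$ be the category of modules with a finite Verma flag.

The characters $Z\to Q$ of the $M(\xi)$ are distinct. So for $M\in\mathcal M$ we have $M_Q=\bigoplus_\xi M^\xi$, where $M^\xi$ is a direct sum of copies of $M(\xi)_Q$.

Two weights congruent modulo $\mathbb ZR$ give the same character $Z\to\kappa$ exactly when they are $W_a$-conjugate. As $A$ is complete, it follows that $\mathcal M=\bigoplus_{\lambda\in X\cap\bar C}\mathcal M_\lambda$, where the Verma factors in $\mathcal M_\lambda$ are the $M(w\lambda)$.

If $\lambda\in C$, the corresponding $\kappa$-point has trivial stabilizer in $W$, so the quotient by $W$ is étale there. Hence the action on $M(\lambda)$ identifies the corresponding completion of $Z$ with $A$. This completion acts on all objects of $\mathcal M_\lambda$. Let $z_s$ be its element corresponding to $a_s$. By $W$-invariance, and since $q^p=\exp\delta$ in case (q), we have:

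(a) $z_s$ acts on $M(w\lambda)$ by $w(a_s)$.

For $\lambda,\mu\in X\cap\bar C$, let $V$ be the lift 4(a) with highest weight in $W(\mu-\lambda)$. The exact functor $\Theta=\Theta_\lambda^\mu:\mathcal M_\lambda\to\mathcal M_\mu$ sends $M$ to the component of $V\otimes M$ in $\mathcal M_\mu$. Ordering a weight basis of $V$ from high to low gives a Verma flag of $V\otimes M(\xi)$. Thus 4(d) shows:

(b) The Verma factors of $\Theta M(w\lambda)$ are the $M(\xi)$ with $\xi\in wW_\lambda\mu$, each occurring once.

The decomposition of $\mathcal M$, the operators $z_s$ and the functors $\Theta$ also make sense over $\kappa$, compatibly with reduction.

**6.** In case (m) put $f_i=F_i$. In case (q), following [Se], define a linear endomorphism $\gamma$ of $X\otimes\mathbb Q$ by $\gamma(\alpha_i)=\sum_{j<i}\check\alpha_j(\alpha_i)\omega_j$, and put $f_i=F_iK_{\gamma(\alpha_i)}$.

The algebra $U^-$ generated by the $f_i$ has a character $\psi$ with $\psi(f_i)=1$. Indeed, in case (q) the Serre relations become
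$$\sum_r(-1)^r\begin{bmatrix}n\\r\end{bmatrix}_{q_i}q_i^{\pm r(n-1)}f_i^{n-r}f_jf_i^r=0,\qquad n=1-\check\alpha_i(\alpha_j),\quad q_i=q^{(\alpha_i,\alpha_i)/2},$$
and the coefficients sum to $0$ by the $q$-binomial theorem. Define
$$\mathbb VM=M\Big/\sum_i(f_i-1)M.$$
Verma modules are free of rank one over $U^-\otimes A$. Hence $\mathbb V$ is exact on $\mathcal M$, and $\mathbb VM(\xi)$ is free over $A$ with basis $v_\xi$. The same holds after any base change.

For $v\in V$ of weight $\nu$ and $b\in M$ of degree $\xi$, let $v\circ b$ be $v\otimes b$ in case (m), and $q^{-(\gamma(\xi),\nu)}v\otimes b$ in case (q). The coproduct gives
$$f_i(v\circ b)\in v\circ f_ib+V_{\nu-\alpha_i}\otimes M.$$
So, as a $U^-$-module, $V\otimes M$ is filtered by copies of $M$, naturally in $M$. Since $\Theta$ is a direct summand of $V\otimes-$, we obtain, over $A$ or over $\kappa$:

(a) If $\phi$ is a morphism with $\mathbb V\phi$ invertible, then $\mathbb V\Theta\phi$ is invertible.

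Let $v_-$ generate the lowest weight space of $V$. Then $b\mapsto v_-\circ b$ is $U^-$-linear, so it induces a natural map $\iota:\mathbb VM\to\mathbb V\Theta M$.

**7.** For the wall $s$ with equation $\check\alpha+mp=0$, choose $u\in W$ and $i$ with $u\alpha=-\alpha_i$. As $p$ is large, there is $\mu_s\in X\cap\bar C$ lying on this wall only, and so far from the others that $\lambda_s=\mu_s-u^{-1}\rho$ lies in $C$. We show:

(a) *For $\Theta=\Theta_\lambda^\mu$ with $\lambda\in C$, the map $\iota:\mathbb VM\to\mathbb V\Theta M$ is bijective.*

(b) *For $\Theta=\Theta_{\mu_s}^{\lambda_s}$, the map $(\iota,z_s\iota):\mathbb VM\oplus\mathbb VM\to\mathbb V\Theta M$ is bijective.*

By exactness we may take $M=M(\xi)$. Both sides are free of the same rank by 5(b), so bijectivity can be tested over $\kappa$.

If $n\ge0$ and $n\equiv\check\alpha_j(\xi)\bmod p$, there is a morphism $\phi:M(\xi-n\alpha_j)_\kappa\to M(\xi)_\kappa$ sending the generator to $f_j^nv_\xi$. Clearly $\mathbb V\phi$ is invertible, hence so is $\mathbb V\Theta\phi$ by 6(a). By naturality, the assertions for $\xi$ and for $\xi-n\alpha_j$ are equivalent. The reflections in the hyperplanes $\check\alpha_j\in p\mathbb Z$ generate $W_a$. So it suffices to treat one $\xi$ in the orbit.

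For (a), take $\xi=w\lambda$, where $w\in W$ makes $w(\mu-\lambda)$ the lowest weight of $V$. By 5(b), $\Theta M(\xi)$ is the last quotient in the flag of $V\otimes M(\xi)$. It is generated by $v_-\otimes v_\xi$, which proves (a).

For (b), take $\xi=u\mu_s$. Then
$$u\lambda_s=\xi-\rho,\qquad us\lambda_s=\xi-\rho+\alpha_i,\qquad\check\alpha_i(\xi)=mp,\qquad a:=u(a_s)=m\delta-t_i.$$
Now $v_-$ has weight $-\rho$. The extremal weight space $V_{-\rho+\alpha_i}$ is generated by $E_iv_-$, since $F_iE_iv_-=v_-$. By 5(b), $\Theta M(\xi)$ is the quotient of $V\otimes M(\xi)$ made of the corresponding two Verma factors. It is free over $U^-\otimes A$ on the image $b$ of $v_-\otimes v_\xi$ and the highest weight vector $b'=E_ib$.

On $b'$, the element $H_i$ acts by $a$, respectively $K_{\alpha_i}$ acts by $\exp((\alpha_i,\alpha_i)a/2)$. In both cases $E_iF_ib'=\epsilon ab'$ with $\epsilon\in A^\times$. By 5(a),
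$$z_sb'=-ab',\qquad z_sb=ab+gF_ib'\quad\text{for some }g\in A.$$
Applying $E_i$ to the second equation gives $-a=a+g\epsilon a$. So $g=-2/\epsilon$ is a unit. In $\mathbb V\Theta M(\xi)$ the class of $F_ib'$ is a unit multiple of that of $b'$. Hence $b,z_sb$ is a basis, which proves (b).

**8.** Fix a sequence of walls $s_1,\dots,s_n$ and $\mu\in X\cap\bar C$. Put $\lambda_0=\rho$ and $\lambda_j=\lambda_{s_j}$, and define
$$B_0=M(\rho),\qquad B_j=\Theta_{\mu_{s_j}}^{\lambda_j}\Theta_{\lambda_{j-1}}^{\mu_{s_j}}B_{j-1},\qquad B=\Theta_{\lambda_n}^\mu B_n.$$
No. 7 identifies $\mathbb VB_j$ with $A^{2^j}$ and $\mathbb VB$ with $A^{2^n}$. Let $\pi^j_w$ be the matrix over $Q$ of the projection onto $\mathbb V(B_j^{w\lambda_j})$. Then $\pi^0_1=1$ and $\pi^0_w=0$ for $w\ne1$. For $j\ge1$, writing $s=s_j$, we have
$$\pi^j_w=\frac12\begin{pmatrix}\pi&a\pi\\a^{-1}\pi&\pi\end{pmatrix},\qquad\text{where }\pi=\pi^{j-1}_w+\pi^{j-1}_{ws},\quad a=w(a_s).\tag{a}$$
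Indeed, by naturality and 5(b), $\pi\oplus\pi$ is the projection onto the components $w\lambda_j$ and $ws\lambda_j$. On these $z_s$ acts by $a$ and $-a$. So on their sum $z_s(b_1,b_2)=(a^2b_2,b_1)$, and the required projection is $(1+z_s/a)/2$.

Likewise the projection $\pi_\xi$ onto $\mathbb V(B^\xi)$ is $\sum_{w\mu=\xi}\pi^n_w$. Consequently:

(b) *The matrices $\pi_{w\mu}$ are given, in both cases and for all $p$, by the same expressions in $t_i,\delta$. These depend only on $s_1,\dots,s_n$ and $wW_\mu$. Their denominators are products of elements $2w'(a_s)$.*

**9.** In case (m) we show:

(a) *Every idempotent endomorphism $e$ of $\mathbb VB$ commuting with the $\pi_\xi$ equals $\mathbb V\phi$ for an idempotent $\phi\in\operatorname{End}B$.*

The divided powers $E_\alpha^r/r!$ of the positive root vectors preserve each $M(\xi)$, because $(\operatorname{ad}E_\alpha)^r/r!$ preserves $U$. They therefore preserve $B$, which is a summand of the tensor product of $M(\rho)$ with lifts 4(a). They also preserve the steps of a Verma flag of $B$, since the quotients are torsion free.

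Let $L$ be a field over $A$. Call a nonzero homogeneous vector *primitive* if these operators kill it for all $r>0$. We first check:

(b) *A primitive vector of $B_L$ has nonzero image in $\mathbb VB_L$.*

Passing to the first step of the flag containing the vector, and using exactness of $\mathbb V$, we reduce to a primitive vector $\theta v_\xi\in M(\xi)_L$ with $\theta\in U^-_L$. Let $\mathfrak n\subset\mathfrak b$ be the positive nilpotent and Borel subalgebras. The top Poincaré–Birkhoff–Witt term $\sigma$ of $\theta$ is a nonzero polynomial function on $(\mathfrak g/\mathfrak b)_L^*\cong\mathfrak n_L$. By primitivity it is semi-invariant under the Borel subgroup.

The linear form $\psi$ is a regular nilpotent element of $\mathfrak n_L$. Its orbit is dense, since $[\mathfrak b,\psi]=\mathfrak n$ in characteristic $0$ and hence for large $p$. So $\sigma(\psi)\ne0$. Exactly one ordered monomial of the weight of $\theta$ involves only simple root vectors, and $\psi$ kills all the others. Thus $\psi(\theta)=\sigma(\psi)\ne0$, proving (b).

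Since $B_Q$ is a sum of Verma modules, $e=\mathbb V\phi$ for a unique $\phi\in\operatorname{End}B_Q$, and $\phi$ is idempotent. The ring $A$ is factorial. Choose $g\ne0$ in $A$ with $g\phi\in\operatorname{End}B$ and with as few prime factors as possible. Suppose that a prime $\varpi$ divides $g$, and put $L=\operatorname{Frac}(A/\varpi)$. Then $(g\phi)_L\ne0$, while $\mathbb V(g\phi)_L=(ge)_L=0$. A vector of maximal degree in the image of $(g\phi)_L$ is primitive and contradicts (b). So $g$ is a unit, and (a) follows.

**10.** We return to both cases. For a direct summand $D=\phi B$, with $\phi$ idempotent, let $m_\xi=\operatorname{tr}(\mathbb V\phi\cdot\pi_\xi)$. This is the multiplicity of $M(\xi)_Q$ in $D_Q$. Put $\chi(D)=\sum_{\xi\in X}m_\xi S^0_\xi$. We show:

(a) *If $D$ is indecomposable, then $\chi(D)$ is zero or the character of an indecomposable tilting module.*

The endomorphism rings in $\mathcal M$ are finite over $A$, so the Krull–Schmidt theorem applies. By 4(a), $D$ is then a summand of $V\otimes M(\rho)$ for a single indecomposable lift $V$.

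Set $t=0$ and extend scalars to $K=\operatorname{Frac}O$. The Verma module $M(\rho)_K$ has highest weight $0$, so it is projective in category $\mathcal O$. Hence $D_K$ is projective, with Verma multiplicities $m_\xi$. Let $N$ be the simple module with character $S^0_\eta$, where $\eta\in X^{++}$. Writing $[N]$ as an alternating sum of dual Verma modules gives
$$\dim\operatorname{Hom}(D_K,N)=\sum_{u\in W}\operatorname{sgn}(u)\,m_{u\eta}.$$
So $\chi(D)$ is the character of the largest finite dimensional quotient of $D_K$.

The largest finite dimensional quotient of $V\otimes M(\rho)_K$ is $V_K$, and the image in it of $V\otimes M(\rho)_O$ is $V$. The idempotent defining $D$ therefore induces an idempotent of $V$ whose image has character $\chi(D)$. This commutes with the divided powers, as $V$ is torsion free. It is $0$ or $1$, as $V\otimes_O\kappa$ is indecomposable. This proves (a).

**11.** We now prove 1(a). Write $\zeta=w\mu$ with $\mu\in\bar C$ and $w\in W_a$ of minimal length. Form $B$ from $\mu$ and a reduced expression of $w$. The length of $w$ is bounded in terms of $R$ and $c$. So only finitely many families of matrices 8(b) occur as $p$ and $\zeta$ vary, and we may fix one of them.

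By 5(b), $\chi(B)=\sum S^0_{w'\mu}$, where $w'$ runs over the subwords. For a proper subword we have $|w'\mu|<|\zeta|$. Indeed, $w'C$ is reached from $wC$ by reflections in hyperplanes separating the current alcove from $C$, and these do not increase the norm. The first hyperplane misses $0$ because $wC$ is dominant, and misses $\zeta$ because $w$ is minimal. So the first reflection strictly decreases the norm.

Thus $\chi(B)$ is $S^0_\zeta$ plus terms $S^0_\eta$ with $|\eta|<|\zeta|$. By 10(a), in case (q) some summand $D$ of $B$ has $\chi(D)=S^1_\zeta$. This gives an idempotent matrix $e$ over $\mathbb C[[t_i,\delta]]$, commuting with the $\pi_\xi$, such that
$$\sum_\xi\operatorname{tr}(e\pi_\xi)S^0_\xi=S^1_\zeta.\tag{a}$$

We transfer $e$ to case (m). Let $\mathcal E$ be the commutant of the $\pi_\xi$ in the matrices over the polynomial ring $\mathbb Z[t_i,\delta]$. By flatness, $e$ lies in $\mathcal E\otimes_{\mathbb Z[t_i,\delta]}\mathbb C[[t_i,\delta]]$. Modulo $(t_i,\delta)$ this algebra is finite dimensional, so it has finitely many conjugacy classes of idempotents. Representatives come from idempotents of $(\mathcal E/(t_i,\delta)\mathcal E)\otimes\Lambda$, for a finitely generated ring $\Lambda\subset\mathbb C$ independent of $p$. By completeness they lift to $\mathcal E\otimes_{\mathbb Z[t_i,\delta]}\Lambda[[t_i,\delta]]$. Idempotents with conjugate reductions are conjugate, so we may assume that $e$ has entries in $\Lambda[[t_i,\delta]]$.

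By the Nullstellensatz, $\Lambda$ maps to the ring of integers of a number field with one integer inverted. Hence, for $p\gg0$, it maps to the Witt vectors of $\mathbf k$. Sending $\delta$ to $p$ gives a homomorphism from $\Lambda[[t_i,\delta]]$ to the ring $A$ of case (m). It kills none of the denominators in 8(b), and it preserves the integers $\operatorname{tr}(e\pi_\xi)$. So the image of $e$ is an idempotent which commutes with the $\pi_\xi$ and satisfies (a).

By 9(a), the module $B$ of case (m) has a summand $D$ with $\chi(D)=S^1_\zeta$. By 10(a), $S^1_\zeta$ is a sum of characters $S_\eta$. Comparing highest weights, one of them is $S_\zeta$. Now 4(b) forces $S_\zeta=S^1_\zeta$, and 1(a) is proved.

**12.** For comparison with [LW], recall that its intermediate characters are defined by
$$S^{h+1}_{\nu+p^h\eta}=\sum_{\mu\in X^{++}}x_{\mu,\eta}S^h_{\nu+p^h\mu}\qquad(h\ge0,\ \ 0\le\check\alpha_i(\nu)<p^h\ \forall i,\ \ \eta\in X^{++}).$$
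The following is [LW, Proposition 7 and Corollary 8], with the hypothesis [LW, 6(b)] removed.

**Proposition 13.** *There is a bound, depending only on $R$, such that for every larger $p$, every $k\ge0$ and every $\zeta\in X^+_k$, formula 3(b) holds and $S_\zeta=S^{k+1}_\zeta$.*

Formula 3(b) follows from nos. 3 and 11. Substituting the definition in no. 12 into itself shows that the right side of 3(b) is also the coefficient of $S^0_{\mu_0}$ in $S^{k+1}_\zeta$.

**Corollary 14** ([LW, Corollary 10]). *For such $p$ and $\zeta$, every $S^1_\mu$ occurring in $S_\zeta$ has $\mu\in\zeta+pX$.*

For $k\ge1$ this is visible in 3(a), and for $k=0$ it follows from 1(a).

## References

[Ab] N. Abe, *A bimodule description of the Hecke category*, Compos. Math. 157 (2021).

[AMRW] P. Achar, S. Makisumi, S. Riche, G. Williamson, *Koszul duality for Kac–Moody groups and characters of tilting modules*, J. Amer. Math. Soc. 32 (2019).

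[A1] H. H. Andersen, *Tensor products of quantized tilting modules*, Comm. Math. Phys. 149 (1992).

[A2] H. H. Andersen, *Tilting modules for algebraic groups*, in: Algebraic groups and their representations, Kluwer, 1998.

[AJS] H. H. Andersen, J. C. Jantzen, W. Soergel, *Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$*, Astérisque 220 (1994).

[AM] H. H. Andersen, V. Mazorchuk, *Category $\mathcal O$ for quantum groups*, J. Eur. Math. Soc. 17 (2015).

[AP] H. H. Andersen, G. Papadopoulo, *Liftings of quantum tilting modules*, Aarhus Preprint Series 1999, no. 2.

[Ba] E. Backelin, *Representation of the category $\mathcal O$ in Whittaker categories*, Int. Math. Res. Not. (1997).

[BR] R. Bezrukavnikov, S. Riche, *Hecke action on the principal block of a semisimple algebraic group*, Compos. Math. 158 (2022).

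[DKP] C. De Concini, V. Kac, C. Procesi, *Quantum coadjoint action*, J. Amer. Math. Soc. 5 (1992).

[Do] S. Donkin, *On tilting modules for algebraic groups*, Math. Z. 212 (1993).

[F] P. Fiebig, *Sheaves on affine Schubert varieties, modular representations, and Lusztig's conjecture*, J. Amer. Math. Soc. 24 (2011).

[J] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[Lo] I. Losev, *Quantum category O vs affine Hecke category*, arXiv:2310.03153.

[Lu] G. Lusztig, *On the character of certain irreducible modular representations*, Represent. Theory 19 (2015).

[LW] G. Lusztig, G. Williamson, *On the character of certain tilting modules*, arXiv:1502.04904.

[RW] S. Riche, G. Williamson, *Smith–Treumann theory and the linkage principle*, Publ. Math. IHÉS 136 (2022).

[Se] A. Sevostyanov, *Regular nilpotent elements and quantum groups*, Comm. Math. Phys. 204 (1999).

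[S1] W. Soergel, *Kategorie $\mathcal O$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990).

[S2] W. Soergel, *Character formulas for tilting modules over Kac–Moody algebras*, Represent. Theory 2 (1998).

[V] T. Vu, *Quantum Harish-Chandra bimodules at roots of unity and affine Hecke category*, arXiv:2606.26331.
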